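\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Replan}{\textsc{Replan}}
\DeclareMathOperator{\cost}{cost}

\title{Online Total Completion Time on Unrelated Machines\\ Below Ratio Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When jobs arrive over time and must run without interruption on unrelated machines, the best known deterministic competitive ratio for total completion time is $3$. The algorithm attaining it is not known to run in polynomial time. We treat positions on the machines as goods in an assignment market, where the marginal cost of a job can only rise with competition. Our main result is a deterministic polynomial-time algorithm with competitive ratio $1+\sqrt3<2.733$. The same method gives ratio $8/3$ with randomisation, and $(3+\sqrt5)/2<2.619$ for restricted assignment. All results concern unweighted jobs.

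\vspace{0.5em}
\noindent\textbf{Keywords:} online scheduling, unrelated machines, total completion time, release dates, assignment markets, supermodularity

\vspace{0.5em}
\noindent\textbf{MSC codes:} 90B35, 68W27, 90C27
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A scheduler that wants jobs to finish early has good reason to keep its machines busy. But if jobs arrive over time and cannot be interrupted, starting a long job may hold up many short ones that arrive a moment later. On a single machine this conflict is well understood: making each job wait in proportion to its length gives competitive ratio $2$, and no deterministic algorithm does better \citep{HV96}. On \emph{unrelated} machines, where the processing time of a job depends arbitrarily on the machine, the scheduler must also decide where each job runs. A later arrival may then need exactly the machine that was chosen.

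This problem, written $R\,|\,r_j\,|\sum C_j$, has been studied online since the 1990s. The best deterministic competitive ratio known to us is $3$ \citep{BKL21}. The algorithm behind it computes an optimal prize-collecting schedule in each of its phases, and is not known to run in polynomial time. The published polynomial-time guarantees that we know of are much weaker: $7.216$ deterministically \citep{GMUX20} and $5.78$ with randomisation \citep{CPSSSW96}. These bounds allow weighted jobs, but we know of no better ones for unit weights. This leaves two questions. Can a deterministic algorithm beat the ratio $3$? Can an efficient algorithm even reach it?

We answer both in the affirmative for unit weights. Our main result is a deterministic polynomial-time algorithm with competitive ratio $1+\sqrt3$ (\cref{thm:main}). The algorithm keeps a tentative plan for the jobs that have not started. It recomputes the plan at every release by solving one assignment problem, and it starts a job of length $p$ no earlier than time $\sqrt3\,p$.

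The analysis views the plan as the outcome of a market in which jobs compete for positions on machines. We charge each job its \emph{marginal cost} in this market at the moment of its release. Marginal costs rise when more jobs compete (\cref{prop:monotone}). We can therefore bound each charge by a marginal cost in one fixed market that contains all earlier jobs, and these bounds telescope. The difficulty is that the algorithm's market must account for deliberate waiting, and so changes with time. We design the change so that it can be undone by adding a whole number of phantom jobs to each machine.

We do not determine the optimal deterministic ratio, which lies between $2$ and $1+\sqrt3$. Our proof also uses unit weights in an essential way, so it does not improve the bound of $3$ for weighted jobs.

\subsection{Related Literature}
\label{sec:literature}

The closest work is that of \citet{BKL21}, who obtain ratios $3$ (deterministic) and $1+1/\ln2<2.443$ (randomised). They refine the approach of \citet{HSSW97} and \citet{CPSSSW96}, which divides time into geometrically growing phases and executes one batch of jobs per phase. The polynomial-time versions of these earlier algorithms have ratios $8$ and $5.78$, respectively. That approach is very general and also covers weights and routing problems. Our algorithm has no phases and relies on the structure of the unweighted objective. Our randomised ratio of $8/3$ is weaker than $2.443$, but is achieved in polynomial time.

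A second line of work assigns each job irrevocably, on arrival, to the machine where it causes the least additional cost \citep{AGK12,GMUX20}. We also charge jobs for the cost that they add, but we allow every waiting job to change machine. Delaying a job in proportion to its length is a standard device on one machine and on identical machines \citep{HV96,MS04,LL09}. In particular, \citet{MS04} tune the length of the delay in order to balance the terms of their bound, as we do.

Two classical facts underlie our analysis. Without release dates, minimising total completion time on unrelated machines is an assignment problem \citep{Horn73,BCS74}. Moreover, the optimal cost of an assignment problem is supermodular in the set of jobs \citep{Shapley62}. We include proofs of both in the form that we need. \citet{CIP25} use supermodularity of the residual optimum to analyse online algorithms for weighted flow time, with preemption and extra speed. Market equilibria also drive the analyses of the Proportional Fairness algorithm by \citet{JLM25} and \citet{JLZ26}. That algorithm does not need to know job sizes, but it preempts and migrates jobs. What is new here is a treatment of idle time that preserves the monotonicity of marginal costs without preemption or extra speed.

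\paragraph*{Organisation.} \Cref{sec:examples} gives three examples that explain the design of the algorithm, and \cref{sec:model} sets out the model. \Cref{sec:monotone} proves that marginal costs are monotone. \Cref{sec:ratio} presents the algorithm and proves the main theorem. \Cref{sec:variants} treats randomisation, restricted assignment and a stronger benchmark, and \cref{sec:conclusion} lists what remains open.

\paragraph*{Notation.} We write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. For a set $J$ and an element $j\notin J$, we abbreviate $J\cup\{j\}$ to $J+j$.

\section{Examples: Waiting, Replanning, and Marginal Costs}
\label{sec:examples}

\Cref{ex:wait}, due to \citet{HV96}, recalls why an algorithm must leave machines idle. \Cref{ex:replan} shows the benefit of keeping assignments tentative. \Cref{ex:fee} shows why the obvious way of combining the two does not suit our analysis.

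\begin{example}
\label{ex:wait}
There is one machine, and a job of length $1$ is released at time $0$. Suppose that the algorithm starts it at time $s$. If nothing else arrives, the ratio is $1+s$. If many very short jobs arrive just after time $s$, the algorithm finishes them after time $s+1$, while the optimum finishes them at about time $s$. The ratio then approaches $1+1/s$. Hence no deterministic algorithm has ratio below $2$.
\end{example}

We will therefore start a job of length $p$ only at a time $t\ge\kappa p$, for a constant $\kappa$. The wait has a second use, since a job that has not started can still be moved.

\begin{example}
\label{ex:replan}
There are two machines, and $\kappa=\sqrt3$. Job $1$ is released at time $0$, takes time $1$ on either machine, and is planned for machine $1$. Job $2$ is released at time $1$, takes time $1$ on machine $1$, and cannot run on machine $2$. If job $1$ keeps its machine, the jobs finish at times $\sqrt3+1$ and $\sqrt3+2$. If it moves, both finish at time $\sqrt3+1$.
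\end{example}

To choose a plan, we minimise the total completion time that the waiting jobs would have if each machine ran its share from time zero, shortest first, plus a \emph{fee} for each job that reflects its delay. The marginal cost of a job is the amount by which it increases this minimum.

The natural fee for deliberate waiting is $\max\{\kappa p-t,0\}$, which falls from $\kappa p$ to $0$ as time passes. One might hope that marginal costs under this fee are at most those under the larger, fixed fee $\kappa p$. This is false.

\begin{example}
\label{ex:fee}
There are three machines. Jobs $A$ and $B$ each take time $20$ on machine $1$. Alternatively, $A$ takes time $7$ on machine $2$, and $B$ takes time $7$ on machine $3$. Machines $2$ and $3$ each have five further jobs of length $20$ that cannot run elsewhere. A new job takes time $1$ and can only run on machine $1$. With no fees, its marginal cost is $3$. With fee $\sqrt3\,p$, its marginal cost is only $1+\sqrt3$, because the fee drives both $A$ and $B$ away from machine $1$. The calculation is in the appendix.
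\end{example}

Some increases in the fee do raise all marginal costs. Adding $\min\{p,d\}$ to the fee on a machine has the same effect as placing one more job of length $d$ there. Only whole jobs can be added, so our fee must differ from $\kappa p$ by a function with integer slopes. For $1<\kappa<2$, we will use a V-shaped fee with slope $\kappa-2$ for short jobs and slope $\kappa$ for long ones.

\section{The Model}
\label{sec:model}

There are $m$ machines and $n$ jobs. Job $j$ has a \emph{release date} $r_j\ge0$ and a \emph{processing time} $p_{ij}\in(0,\infty]$ on each machine $i$, at least one of which is finite. We index the jobs so that $r_1\le\dots\le r_n$. A \emph{schedule} runs each job without interruption on one machine, starting no earlier than its release date, and runs at most one job at a time on each machine. Its cost is the sum $\sum_j C_j$ of the completion times.

An online algorithm learns of job $j$ and its processing times at time $r_j$. It need not choose a machine for the job until it starts the job. We write $\ALG$ for the cost of its schedule and $\OPT$ for the least cost of any schedule. The algorithm is \emph{$\alpha$-competitive} if $\ALG\le\alpha\,\OPT$ on every instance. For a randomised algorithm, we fix the instance in advance and use the expected cost.

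For a set $A$ of jobs with finite processing times on machine $i$, let
\begin{equation}
\label{eq:Q}
Q_i(A)=\sum_{j\in A}p_{ij}+\sum_{\{j,j'\}\subseteq A}\min\{p_{ij},p_{ij'}\},
\end{equation}
where the second sum runs over unordered pairs of distinct jobs. This is the total completion time of $A$ when machine $i$ runs it from time zero, shortest first.

Fix an optimal schedule, and let $A_i^*$ be the set of jobs that it runs on machine $i$. Put $R=\sum_j r_j$ and $P=\sum_i\sum_{j\in A_i^*}p_{ij}$. We use the two standard lower bounds
\begin{equation}
\label{eq:lower}
R+P\le\OPT
\qquad\text{and}\qquad
\sum_{i}Q_i(A_i^*)\le\OPT .
\end{equation}
The first holds because a job finishes no earlier than its release date plus its processing time. The second holds because its completion time is at least its own processing time plus those of the jobs preceding it on its machine.

\subsection{Plans and Tariffs}
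\label{sec:plans}

The following notions make no reference to release dates.

\begin{definition}
A \emph{plan} for a set $J$ of jobs is a partition $(A_1,\dots,A_m)$ of $J$ with $p_{ij}<\infty$ for all $j\in A_i$. A \emph{tariff} $f$ consists of a fee function $f_i\colon(0,\infty)\to\mathbb R$ for each machine. The \emph{cost} of the plan under $f$ is
\[
\sum_{i\in[m]}\Bigl(Q_i(A_i)+\sum_{j\in A_i}f_i(p_{ij})\Bigr).
\]
\end{definition}

\begin{definition}
We write $V(J,f)$ for the least cost of a plan for $J$ under $f$. The \emph{marginal cost} of a job $j\notin J$ is $\Delta(j\mid J,f)=V(J+j,f)-V(J,f)$.
\end{definition}

A \emph{slot} is a pair $(i,\ell)$ of a machine and a positive integer, and represents the $\ell$-th position from the end on that machine. A \emph{matching} of $J$ sends its jobs to distinct slots. Sending job $j$ to slot $(i,\ell)$ costs $\ell p_{ij}+f_i(p_{ij})$, and is forbidden if $p_{ij}=\infty$. We write $\cost_f(M)$ for the total cost of a matching $M$.

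\begin{lemma}[\citealp{Horn73,BCS74}]
\label{lem:assignment}
$V(J,f)$ is the least cost of a matching of $J$. An optimal plan can be found by solving an assignment problem with $|J|$ jobs and $m|J|$ slots.
\end{lemma}
\begin{proof}
Fix the set $A$ of jobs sent to machine $i$, which also fixes their fees. Let their processing times be $q_1\ge q_2\ge\dots\ge q_{|A|}$. By the rearrangement inequality, the cheapest choice of slots gives position $\ell$ to the job of length $q_\ell$. Its cost without fees is $\sum_\ell \ell q_\ell$, which equals $Q_i(A)$ by \eqref{eq:Q}. Only positions $\ell\le|J|$ are used.
\end{proof}

\section{Monotone Marginal Costs}
\label{sec:monotone}

We now identify three changes that can only raise a marginal cost: adding jobs, adding a constant to the fee on a machine, and adding an integer multiple of $\min\{p,d\}$ to that fee.

\begin{proposition}
\label{prop:monotone}
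Let $J\subseteq J'$ and $j\notin J'$. Suppose that the tariffs $f$ and $f'$ satisfy
\[
f_i'(p)=f_i(p)+b_i+k_i\min\{p,d_i\}\qquad\text{for all $i$ and $p$},
\]
with reals $b_i,d_i\ge0$ and integers $k_i\ge0$. Then $\Delta(j\mid J,f)\le\Delta(j\mid J',f')$.
\end{proposition}

We first treat the case without the last term. For $b_i=0$ this is the supermodularity result of \citet{Shapley62}, and the usual alternating-path argument also handles the constants.

\begin{lemma}
\label{lem:exchange}
\Cref{prop:monotone} holds if $k_i=0$ for all $i$.
\end{lemma}
\begin{proof}
Let $N$ be an optimal matching of $J$ under $f$, and let $M$ be an optimal matching of $J'+j$ under $f'$. Put $j_0=j$ and $s_0=M(j_0)$. As long as $N$ uses slot $s_u$, let $j_{u+1}\in J$ be the job that it sends there, and put $s_{u+1}=M(j_{u+1})$. Since $M$ and $N$ are injective and $j_0\notin J$, no job is repeated. The sequence therefore ends at a slot $s_q$ that $N$ does not use.

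Define a matching $N'$ of $J+j$ by sending $j_u$ to $s_u$ for $0\le u\le q$, and following $N$ on all other jobs. Define a matching $M'$ of $J'$ by sending $j_u$ to $s_{u-1}$ for $1\le u\le q$, and following $M$ on all other jobs. Then $N'$ uses the slots of $N$ together with $s_q$, and $M'$ uses the slots of $M$ except $s_q$. Taken together, $N'$ and $M'$ contain the same job--slot pairs as $N$ and $M$, so
\[
\cost_f(N')+\cost_f(M')=\cost_f(N)+\cost_f(M).
\]
Passing from $f$ to $f'$ adds $b_i$ for every slot used on machine $i$. As $M'$ uses a subset of the slots of $M$, this adds no more to the cost of $M'$ than to that of $M$. By \cref{lem:assignment},
\begin{align*}
V(J+j,f)+V(J',f')&\le\cost_f(N')+\cost_{f'}(M')\\
&\le\cost_f(N)+\cost_{f'}(M)=V(J,f)+V(J'+j,f').
\end{align*}
Rearranging gives the claim.
\end{proof}

\begin{proof}[Proof of \cref{prop:monotone}]
For each machine $i$ with $d_i>0$, create $k_i$ \emph{phantom jobs} with processing time $d_i$ on machine $i$ and $\infty$ elsewhere. Let $Z$ be the set of all phantom jobs, and define the tariff $f''$ by $f''_i=f_i+b_i$.

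Let $K$ be a set of ordinary jobs. Plans for $K\cup Z$ correspond one-to-one to plans for $K$, because the phantom jobs have no choice of machine. By \eqref{eq:Q}, the pairs formed by an ordinary job of length $p$ on machine $i$ and the phantom jobs there contribute $k_i\min\{p,d_i\}$. The terms involving only phantom jobs do not depend on $K$ or on the plan. Hence
\[
V(K\cup Z,f'')=V(K,f')+V(Z,f'').
\]
Taking $K=J'+j$ and $K=J'$ shows that $\Delta(j\mid J'\cup Z,f'')=\Delta(j\mid J',f')$. Finally, $J\subseteq J'\cup Z$, so \cref{lem:exchange} gives $\Delta(j\mid J,f)\le\Delta(j\mid J'\cup Z,f'')$.
\end{proof}

\section{The Competitive Ratio}
\label{sec:ratio}

We now define a family of algorithms $\Replan(\kappa)$, indexed by $\kappa\ge1$, and prove our main result.

\begin{theorem}
\label{thm:main}
The deterministic algorithm $\Replan(\sqrt3)$ is $(1+\sqrt3)$-competitive for total completion time on unrelated machines with release dates. It runs in polynomial time.
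\end{theorem}

Fix $\kappa\ge1$, and put
\[
k=\lceil\kappa\rceil,\qquad c=\frac k\kappa-1\ge0,\qquad \rho=\frac{k+1}{\kappa}=1+\frac1\kappa+c .
\]
The V-shaped fee announced in \cref{sec:examples} is defined, for $p>0$ and $\tau\ge0$, by
\begin{equation}
\label{eq:g}
g(p,\tau)=
\begin{cases}
\kappa p-\tau&\text{if }\kappa p\ge\tau,\\
c\,(\tau-\kappa p)&\text{if }\kappa p\le\tau.
\end{cases}
\end{equation}
It is non-negative. Checking the two cases, and using $c\kappa=k-\kappa$, also gives
\begin{equation}
\label{eq:g-identity}
g(p,\tau)=\kappa p+c\tau-k\min\{p,\tau/\kappa\}.
\end{equation}

At time $t$, let $a_i(t)$ be the completion time of the job running on machine $i$, or $t$ if the machine is free. Let $\tau_i(t)\le t$ be the total time for which machine $i$ has been idle so far. The \emph{current tariff} $f^t$ is given by
\[
f_i^t(p)=a_i(t)+g\bigl(p,\tau_i(t)\bigr).
\]
Note that the fee is based on the idle time of the machine, and not on the time $t$. It therefore stands still while a job is running on the machine.

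Call a job \emph{waiting} if it has been released but not started. The algorithm $\Replan(\kappa)$ maintains a plan $(A_1,\dots,A_m)$ for the waiting jobs and follows two rules.
\begin{enumerate}[label=(\roman*)]
\item When a job is released at time $t$, replace the plan by an optimal plan under $f^t$ for all waiting jobs, including the new one.
\item Whenever a machine $i$ is free at a time $t$ and a shortest job $j$ in $A_i$ satisfies $\kappa p_{ij}\le t$, start $j$ on machine $i$ and remove it from $A_i$.
\end{enumerate}
Jobs released at the same time are handled one by one in index order, before any job is started at that time. After the last release, each machine works through its share of the plan, so every job is completed.

Let $W_j\subseteq[j-1]$ be the set of waiting jobs just before job $j$ is handled, and let
\[
\delta_j=\Delta(j\mid W_j,f^{r_j})
\]
be its marginal cost at that moment. In \cref{sec:charging}, we show that these marginal costs pay for the entire schedule. In \cref{sec:telescoping}, we bound their sum.

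\subsection{Paying for the Schedule}
\label{sec:charging}

\begin{proposition}
\label{prop:charging}
The schedule of $\Replan(\kappa)$ satisfies $\ALG\le\sum_{j\in[n]}\delta_j$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the sum of the completion times of the jobs started so far, plus the cost of the current plan under the current tariff. Initially $\Phi=0$, and once every job has started, $\Phi=\ALG$. We consider the three ways in which $\Phi$ can change.

\begin{description}
\item[Case 1: Time passes.] Consider an interval without releases, starts or completions. If machine $i$ is busy, then $a_i$ and $\tau_i$ are constant, and so are its fees. If it is idle, then rule (ii) implies that every $j\in A_i$ has $\kappa p_{ij}>t\ge\tau_i(t)$. By \eqref{eq:g}, the fee of such a job is $t+\kappa p_{ij}-\tau_i(t)$. This is again constant, since $\tau_i$ grows at unit rate. Hence $\Phi$ does not change. It does not jump at a completion either, as $a_i$ and $\tau_i$ are continuous there.

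\item[Case 2: A job starts.] Suppose that job $j$ starts on machine $i$ at time $t$. Write $p=p_{ij}$, and let $\ell=|A_i|$ just before the start. The completion time $t+p$ is added to $\Phi$. Since $a_i$ rises from $t$ to $t+p$, the fees of the other $\ell-1$ jobs in $A_i$ each rise by $p$. As $j$ is a shortest job in $A_i$, removing it lowers $Q_i(A_i)$ by $\ell p$. Its fee $t+g(p,\tau_i(t))$ is also removed. The net change is
\[
(t+p)+(\ell-1)p-\ell p-t-g\bigl(p,\tau_i(t)\bigr)=-g\bigl(p,\tau_i(t)\bigr)\le0 .
\]

\item[Case 3: A job is released.] When job $j$ is handled, the old plan costs at least $V(W_j,f^{r_j})$, and the new plan costs exactly $V(W_j+j,f^{r_j})$. So $\Phi$ rises by at most $\delta_j$.
\end{description}
Summing over all changes proves the claim.
\end{proof}

\subsection{Bounding the Marginal Costs}
\label{sec:telescoping}

Let $h$ be the tariff with $h_i(p)=\kappa p$ on every machine. Unlike $f^t$, it depends neither on time nor on the algorithm's decisions.

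\begin{proposition}
\label{prop:telescoping}
The marginal costs satisfy $\sum_{j\in[n]}\delta_j\le\rho R+V([n],h)$.
\end{proposition}
\begin{proof}
Fix a job $j$, and put $t=r_j$. If machine $i$ is running a job of length $p$ that started at time $s\le t$, then $p\le s/\kappa$ by rule (ii). Hence $a_i(t)\le(1+1/\kappa)t$ for every machine. Together with $\tau_i(t)\le t$, this shows that
\[
b_i:=\rho t-a_i(t)-c\,\tau_i(t)\ge0 .
\]
By \eqref{eq:g-identity},
\[
f_i^t(p)+b_i+k\min\{p,\tau_i(t)/\kappa\}=\rho t+\kappa p .
\]
Since $k$ is an integer, we may apply \cref{prop:monotone} with $J=W_j$, $J'=[j-1]$, $k_i=k$ and $d_i=\tau_i(t)/\kappa$. The resulting tariff is $h$ plus the constant $\rho t$ on every machine. This constant adds $\rho t$ per job to the cost of every plan, and thus adds $\rho t$ to every marginal cost. We obtain
\[
\delta_j\le\rho r_j+V([j],h)-V([j-1],h).
\]
The sum over $j$ telescopes, and $V(\emptyset,h)=0$.
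\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Under $h$, the plan $(A_1^*,\dots,A_m^*)$ costs $\sum_iQ_i(A_i^*)+\kappa P$. By \cref{prop:charging,prop:telescoping} and the second inequality in \eqref{eq:lower}, every $\kappa\ge1$ therefore satisfies
\begin{equation}
\label{eq:master}
\ALG\le\rho R+\kappa P+\OPT .
\end{equation}
For $\kappa=\sqrt3$, we have $k=2$ and $\rho=3/\sqrt3=\sqrt3$. The first inequality in \eqref{eq:lower} now gives $\ALG\le(1+\sqrt3)\,\OPT$.

The algorithm solves $n$ assignment problems, each with at most $n$ jobs and $mn$ slots (\cref{lem:assignment}). Between releases, it sorts each $A_i$ and starts the jobs in that order. Every start time is a release date or a number $\kappa p_{ij}$, plus a sum of processing times. For rational input, all numbers thus lie in $\mathbb Q(\sqrt3)$ and have polynomial encoding length.
\end{proof}

The analysis of this algorithm is tight, as a single job released at time $0$ finishes at $(1+\sqrt3)\,\OPT$.

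\section{Randomisation and Restricted Assignment}
\label{sec:variants}

For integer $\kappa$ we have $c=0$, and the two coefficients in \eqref{eq:master} are unequal. A random choice of $\kappa$ balances them.

\begin{theorem}
\label{thm:random}
Running $\Replan(1)$ with probability $1/3$ and $\Replan(2)$ with probability $2/3$ is $8/3$-competitive.
\end{theorem}
\begin{proof}
The pair $(\rho,\kappa)$ equals $(2,1)$ in the first case and $(3/2,2)$ in the second. Both coordinates have expectation $5/3$. Taking expectations in \eqref{eq:master} and using \eqref{eq:lower} gives $\mathbb E[\ALG]\le\frac53(R+P)+\OPT\le\frac83\OPT$.
\end{proof}

In the \emph{restricted assignment} case, each job has a length $p_j$, and $p_{ij}\in\{p_j,\infty\}$ for all machines. The time for which a job can be kept waiting deliberately then does not depend on the plan, and we can do without the fee $g$.

\begin{theorem}
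\label{thm:restricted}
For restricted assignment, there is a deterministic polynomial-time algorithm with competitive ratio $(3+\sqrt5)/2$.
\end{theorem}
\begin{proof}
Follow rules (i) and (ii) with $\kappa=(1+\sqrt5)/2$ and the tariff $f_i^t(p)=a_i(t)$. Define $\Phi$ as in the proof of \cref{prop:charging}. A start now leaves $\Phi$ unchanged, and a release raises it by at most $\delta_j$. As time passes, $\Phi$ grows at a rate equal to the number of jobs planned for idle machines. Job $j$ can be one of these only while $t<\kappa p_j$, so the total growth is at most $\kappa\sum_jp_j=\kappa P$.

Next, apply \cref{prop:monotone} with $b_i=(1+1/\kappa)r_j-a_i(r_j)\ge0$ and $k_i=0$. Writing $0$ for the zero tariff, we obtain $\delta_j\le(1+1/\kappa)r_j+V([j],0)-V([j-1],0)$. Since $V([n],0)\le\OPT$ by \eqref{eq:lower} and $1+1/\kappa=\kappa$, it follows that
\[
\ALG\le\kappa R+\kappa P+\OPT\le(1+\kappa)\,\OPT.\qedhere
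\]
\end{proof}

Finally, the method also applies against a benchmark that may interrupt jobs and resume them on other machines. The proof is in the appendix.

\begin{proposition}
\label{prop:migration}
The cost of $\Replan(1)$ is at most three times that of any schedule with preemption and migration.
\end{proposition}

\section{Conclusion}
\label{sec:conclusion}

For total completion time on unrelated machines with release dates, a deterministic online algorithm can beat the ratio $3$, and can do so in polynomial time. It suffices to delay each job in proportion to its length and to solve one assignment problem per release. The analysis compares the algorithm's market with a fixed one, using the fact that competition raises marginal costs.

Two questions remain open. The first is the gap between $2$ and $1+\sqrt3$. The ratio in \cref{thm:restricted} is a natural next target, since we lose against it only through the constant $c$, which arises because phantom jobs come in whole numbers. The second is the weighted objective. There, computing an optimal plan is no longer an assignment problem, and our proof of \cref{prop:monotone} does not apply.

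\appendix
\section*{Omitted Proofs and Examples}

\begin{proof}[Calculation for \cref{ex:fee}]
We omit the terms that involve only the ten jobs of length $20$ on machines $2$ and $3$, as they are the same in every plan. Moving $A$ or $B$ to its other machine costs $7+5\cdot7=42$ before fees. With no fees, moving neither, one or both of them therefore costs $60$, $62$ or $84$. The new job adds $3$, $2$ or $1$, respectively, so its marginal cost is $63-60=3$.

With fee $\sqrt3\,p$, the three plans cost
\[
60+40\sqrt3\approx129.28,\qquad 62+27\sqrt3\approx108.77,\qquad 84+14\sqrt3\approx108.25 .
\]
The new job adds $3+\sqrt3$, $2+\sqrt3$ or $1+\sqrt3$, respectively. The third plan is optimal both with and without it, so its marginal cost is $1+\sqrt3$.
\end{proof}

\begin{proof}[Proof of \cref{prop:migration}]
We use independent randomised rounding, as in \citet{Skutella01}. Fix a schedule with preemption and migration, in which each job runs on at most one machine at a time. Let $C'_j$ be its completion times, and let $x_{ij}$ be the fraction of job $j$ that it processes on machine $i$. All sums below omit terms with $x_{ij}=0$. Put $P'=\sum_{i,j}x_{ij}p_{ij}$. Then $R+P'\le\sum_jC'_j$.

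Order the jobs by completion time, breaking ties arbitrarily, and write $j'\prec j$ if $j'$ comes first. By time $C'_j$, every machine has done all of its work on the jobs $j'\prec j$. Hence $C'_j\ge\sum_{j'\prec j}x_{ij'}p_{ij'}$ for each $i$. Multiplying by $x_{ij}$ and summing over $i$ and $j$ gives
\[
\sum_jC'_j\ \ge\ \sum_i\sum_{j'\prec j}x_{ij}x_{ij'}\min\{p_{ij},p_{ij'}\}.
\]
Now assign each job $j$ independently to machine $i$ with probability $x_{ij}$. For $\kappa=1$, the expected cost of this plan under $h$ is $2P'$ plus the right-hand side above. Thus $V([n],h)\le2P'+\sum_jC'_j$. Since $\rho=2$ for $\kappa=1$, \cref{prop:charging,prop:telescoping} give
\[
\ALG\le2R+2P'+\sum_jC'_j\le3\sum_jC'_j.\qedhere
\]
\end{proof}

\end{document}
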